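\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IM}{{\mathbb M}}
\newcommand{\IN}{{\mathbb N}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\Cs}{\mathrm{C}^*}
\DeclareMathOperator{\lspan}{span}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[An amenable operator algebra on the binary tree]
{An elementary proof of the Choi--Farah--Ozawa theorem on amenable operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi, Farah and Ozawa showed that an amenable operator algebra need not be
isomorphic to a $\Cs$-algebra. We give a short proof of their theorem in its
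full form, using one explicit idempotent for each branch of the binary tree.
The argument needs only the first facts about $\Cs$-algebras and an average
over a compact group. The same example also yields Vignati's refinement
concerning nonseparable subalgebras.
\end{abstract}

\maketitle

\section{Introduction}
A Banach algebra is amenable, in the sense of B.~E.~Johnson, exactly when it
has a bounded approximate diagonal (\cite{johnson}; see also the
monograph \cite{runde}). Among $\Cs$-algebras, this condition picks out the
nuclear ones, by the work of Connes (\cite{connes}) and Haagerup
(\cite{haagerup}).

This note concerns \emph{operator algebras}, that is, norm-closed algebras of
Hilbert space operators which may fail to be self-adjoint. Isomorphisms are
understood to be those of Banach algebras. An amenable operator algebra is
known to be isomorphic to a $\Cs$-algebra if it consists of compact operators
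(\cite{gifford}) or if it is commutative (\cite{mp}). Whether this holds in
general was open for a long time, until Choi, Farah and Ozawa found a
counterexample (Theorem~1 in \cite{cfo}). Our purpose is to give a simpler
proof of their result.

\begin{thm}\label{thm:main}
For every $\e>0$, the algebra $\ell_\infty(\IN,\IM_2)$ has a closed unital
subalgebra $\cA$ of density character $\aleph_1$ which is $(1+\e)$-amenable
and is not isomorphic to any $\Cs$-algebra. Furthermore, $\cA$ is the
inductive limit of an increasing family $(\cA_i)_{i<\aleph_1}$ of separable
unital subalgebras, and there are invertible $v_i\in\ell_\infty(\IN,\IM_2)$
such that $v_i\cA_iv_i^{-1}$ is a $\Cs$-subalgebra of $\ell_\infty(\IN,\IM_2)$
and $\|v_i\|\|v_i^{-1}\|\le1+\e$ for all $i$.
\end{thm}

The proof in \cite{cfo} obtains a non-unitarizable group representation from
a Luzin family, which is built by transfinite recursion. It passes from
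isomorphism to unitarizability by a similarity theorem, finds the $v_i$ by
countable degree-$1$ saturation, and bounds the amenability constant by
Haagerup's theorem. Luzin families and non-unitarizable representations also
underlie the later treatments in \cite{vignati} and in Chapter~14 of
\cite{farah}. We need none of these tools. Our algebra is given by a formula,
and the $\Cs$-identity directly rules out an isomorphism with a $\Cs$-algebra.
The $v_i$ are explicit triangular matrices, and they reduce amenability to a
finite-dimensional computation.

The general shape of the example is taken from \cite{cfo}. In particular, we
owe to that paper the ideas of placing two nearby $2$-by-$2$ matrices on
almost disjoint sets, and of exploiting commutativity modulo $c_0(\IN,\IM_2)$.
Self-adjoint algebras of this shape go back to Akemann and Doner (\cite{ad};
see also \cite{bk}). Dividing each branch of the binary tree into its left and
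right turns is a standard device in the theory of analytic gaps (see
\cite{todorcevic,at}), although no result of that theory is used here.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Recall that a unital Banach algebra $\cA$ is \emph{$C$-amenable} if it has an
approximate diagonal bounded by $C$ (Definition~2.3.15 in \cite{runde}). This
is a net $(m_\alpha)$ in the projective tensor product
$\cA\mathbin{\widehat\otimes}\cA$ such that $\|m_\alpha\|\le C$,
$\Delta(m_\alpha)\to1$, and $a\cdot m_\alpha-m_\alpha\cdot a\to0$ for all
$a\in\cA$, where $\Delta$ is the multiplication map. We shall use two basic
facts about $\Cs$-algebras. A closed two-sided ideal is self-adjoint, and the
quotient by it is a $\Cs$-algebra. A central idempotent is self-adjoint, since
it is normal and its spectrum lies in $\{0,1\}$.

Let $T$ be the set of finite words in the letters $0$ and $1$, including the
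empty word. As $T$ is countably infinite, we may work in
$\ell_\infty(T,\IM_2)$ instead of $\ell_\infty(\IN,\IM_2)$. We write $c_{00}$
for the ideal of finitely supported $\IM_2$-valued functions on $T$, and $c_0$
for its closure, which is separable. For $s\in T$, let $z_s\in c_{00}$ be the
central idempotent which is $1$ at $s$ and $0$ elsewhere. The matrix units of
$\IM_2$ are denoted by $e_{ij}$.

Fix $t>0$ with $(1+t)^4\le1+\e$. For a sequence $x=(x_0,x_1,\dots)$ in
$\Omega:=\{0,1\}^{\IN}$, put $x|n=(x_0,\dots,x_{n-1})\in T$, and define an
idempotent $p_x\in\ell_\infty(T,\IM_2)$ by
\[
p_x(x|n)=\begin{bmatrix}1&tx_n\\0&0\end{bmatrix}\quad(n\ge0),
\qquad p_x(s)=0\ \text{ for all other } s.
\]
If $x\ne y$ and $s$ is their longest common initial segment, then
\begin{equation}\label{eq:split}
p_xp_y\in c_{00}\qquad\text{and}\qquad z_s(p_x-p_y)=\pm t\,z_se_{12}.
\end{equation}
For $X\subseteq\Omega$, let
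\[
\cR_X=c_{00}+\IC1+\lspan\{p_x:x\in X\},
\]
and let $\cA_X$ be its norm closure. By the first relation in
\eqref{eq:split}, these are unital algebras and $\cA_X/c_0$ is commutative.

\begin{lem}\label{lem:unc}
If $X$ is uncountable, then $\cA_X$ is not isomorphic to a $\Cs$-algebra.
\end{lem}

\begin{proof}
Suppose that $\theta$ is an isomorphism of $\cA_X$ onto a $\Cs$-algebra $\cB$.
Idempotents in the commutative $\Cs$-algebra $\cB/\theta(c_0)$ are
self-adjoint, so
\[
d_x:=\theta(p_x)^*-\theta(p_x)\in\theta(c_0)\qquad(x\in X).
\]
Given distinct $x,y\in X$, take $s$ as in \eqref{eq:split} and put
$a=\theta(z_s(p_x-p_y))$. Then $a^2=0$ and $\|a\|\ge t/\|\theta^{-1}\|$. The
central idempotent $\theta(z_s)$ is a self-adjoint projection, whence
$a^*-a=\theta(z_s)(d_x-d_y)$ and
\[
\|a\|^2=\|a^*a\|=\|(a^*-a)a\|\le\|d_x-d_y\|\,\|a\|.
\]
Thus the uncountably many $d_x$ are at mutual distance at least
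$t/\|\theta^{-1}\|$. This is impossible in the separable space $\theta(c_0)$.
\end{proof}

In the countable case, we obtain a similarity by guessing the next digit of a
sequence from the preceding ones. The rule we use is known in learning theory
as identification by enumeration (\cite{gold}).

\begin{lem}\label{lem:ctble}
If $Y\subseteq\Omega$ is countable, then there is an invertible
$v\in\ell_\infty(T,\IM_2)$ with $\|v\|,\|v^{-1}\|\le1+t$ such that
$v\cR_Yv^{-1}$ is a $*$-algebra of functions with finite range.
\end{lem}

\begin{proof}
Arrange $Y$ in a finite or infinite list. For a word $s$ of length $n$, let
$f(s)=y_n$, where $y$ is the first member of the list with $y|n=s$. If there
is no such member, let $f(s)=0$. Each $y\in Y$ has only finitely many
predecessors in the list, so $f(y|n)=y_n$ for all large $n$. Put
$v(s)=1+tf(s)e_{12}$. Then $v(s)^{-1}=1-tf(s)e_{12}$, which gives the norm
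bounds, and
\[
(vp_yv^{-1})(y|n)=\begin{bmatrix}1&t(y_n-f(y|n))\\0&0\end{bmatrix}.
\]
Hence $vp_yv^{-1}$ agrees modulo $c_{00}$ with the self-adjoint function $q_y$
which is $e_{11}$ on $\{y|n:n\ge0\}$ and $0$ elsewhere. Since
$vc_{00}v^{-1}=c_{00}$, we obtain
\[
v\cR_Yv^{-1}=c_{00}+\IC1+\lspan\{q_y:y\in Y\},
\]
and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take any distinct points $x^j\in\Omega$, for $j<\aleph_1$, let $X$ be the set
of these points, and put $\cA=\cA_X$. By Lemma~\ref{lem:unc}, $\cA$ is not
isomorphic to a $\Cs$-algebra. It is the closed span of $\aleph_1$ elements,
and $\|p_x-p_y\|\ge t$ for $x\ne y$, so its density character is $\aleph_1$.
The separable unital algebras $\cA_i:=\cA_{\{x^j:\,j<i\}}$ increase with $i$
and have dense union in $\cA$. Lemma~\ref{lem:ctble} provides the required
$v_i$, with $\|v_i\|\|v_i^{-1}\|\le(1+t)^2$.

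It remains to construct an approximate diagonal, which we do by the usual
averaging. Let $S\subseteq\cR_X$ be finite and nonempty. Choose a finite
$Y\subseteq X$ with $S\subseteq\cR_Y$, and take $v$ from
Lemma~\ref{lem:ctble}. The functions in $vSv^{-1}$ are constant on the pieces
of some finite partition of $T$, so they generate a finite-dimensional unital
$\Cs$-algebra $\cD\subseteq v\cR_Yv^{-1}$. Let $\cU(\cD)$ be its unitary group.
Then $G=v^{-1}\cU(\cD)v$ is a compact group in $\cA$, its span contains $S$,
and its elements have norm at most $(1+t)^2$. Using the Haar probability
measure of $G$, put
\[
m_S=\int_G g\otimes g^{-1}\,dg\in\cA\mathbin{\widehat\otimes}\cA.
\]
We have $\Delta(m_S)=1$ and $\|m_S\|\le(1+t)^4\le1+\e$. By invariance of the
measure, $h\cdot m_S=m_S\cdot h$ for all $h\in G$, and hence for all $h\in S$.
Therefore, for every $a\in\cA$,
\[
\|a\cdot m_S-m_S\cdot a\|\le2(1+\e)\dist(a,S)\longrightarrow0
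\]
as $S$ increases through the finite subsets of $\cR_X$. Thus $\cA$ is
$(1+\e)$-amenable.
\end{proof}

\section{Nonseparable subalgebras}
Vignati modified the example of \cite{cfo} so that none of its nonseparable
subalgebras is isomorphic to a $\Cs$-algebra (Theorem~1 in \cite{vignati}).
As a supplement to Theorem~\ref{thm:main}, we show that the algebra $\cA$
above already has this property.

\begin{prop}
If a closed subalgebra $\cB$ of $\cA_\Omega$ is isomorphic to a $\Cs$-algebra,
then $\cB$ is separable.
\end{prop}

\begin{proof}
Give $\cB$ the involution $\sharp$ and the $\Cs$-norm $|\cdot|$ coming from
such an isomorphism, and choose $C$ with $\|\cdot\|\le C|\cdot|$. Evaluation
at $s\in T$ induces an injective homomorphism of norm at most $C$ from a
finite-dimensional $\Cs$-quotient of $\cB$ into $\IM_2$. This homomorphism
preserves the spectral radius $r$, and so
\begin{equation}\label{eq:radius}
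\|b(s)\|\le C\,r(b(s))\qquad\text{whenever } b=b^\sharp\in\cB.
\end{equation}

For $a=k+\lambda1+\sum_x\lambda_xp_x\in\cR_\Omega$ with $k\in c_{00}$, let
$\chi(a)\in\ell_\infty(\Omega)$ be the scalar function
$x\mapsto\lambda+\lambda_x$. The finitely many branches involved are disjoint
outside a finite set, and inspecting the entries of $a(s)$ gives
\[
\|\chi(a)\|\le\dist(a,c_0)\le(1+2t)\|\chi(a)\|.
\]
Hence $\chi$ is well defined and extends to a homomorphism
$\cA_\Omega\to\IC1+c_0(\Omega)$ whose kernel is the separable ideal $c_0$.
Characters of a $\Cs$-algebra preserve the involution, so $\chi$ is a
$*$-homomorphism on $\cB$.

Suppose that $\cB$ is nonseparable. Then so is the $\Cs$-algebra
$\chi(\cB)\cap c_0(\Omega)$. By functional calculus, this algebra is the
closed span of its projections, so it contains $1_F$ for uncountably many
finite sets $F\subseteq\Omega$. Lift each such $1_F$ to
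\[
b_F=b_F^\sharp=k_F+\sum_{x\in F}p_x\in\cB,\qquad k_F\in c_0.
\]
After passing to an uncountable subfamily, we may assume that, for one fixed
$n$, the map $x\mapsto x|n$ sends every $F$ bijectively onto the same set of
words. For distinct members $F,F'$ of this subfamily, pick $x\in F$ and
$y\in F'$ with $x\ne y$ and $x|n=y|n$. Their longest common initial segment
$s$ lies on no other branch in $F\cup F'$, so
\[
(b_F-b_{F'})(s)=\pm te_{12}+(k_F-k_{F'})(s).
\]
As $c_0$ is separable, $\|k_F-k_{F'}\|$ can be made arbitrarily small. Now
\eqref{eq:radius} and the continuity of $r$ on $\IM_2$ yield
$t\le C\,r(te_{12})=0$, a contradiction.
\end{proof}

\end{document}
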